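\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[On the reduction to smooth varieties]{On the reduction of the existence of minimal models to smooth varieties}
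\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lazi\'c and Tsakanikas that pseudoeffective log canonical pairs have minimal models as soon as smooth varieties of the same dimension do.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the following theorem of Lazi\'c and Tsakanikas \cite[Theorem A]{LT22}.

\begin{thmA}\label{thm:A}
Suppose that every smooth variety $X/Z$ of dimension $n$ with $K_X$ pseudoeffective over $Z$ has a minimal model over $Z$. Then every log canonical pair $(X/Z,\Delta)$ of dimension $n$ with $K_X+\Delta$ pseudoeffective over $Z$ has a minimal model over $Z$.
\end{thmA}

In both the hypothesis and the conclusion, $X\to Z$ is any projective morphism of normal quasi-projective varieties. The boundary has real coefficients and $X$ need not be $\Q$-factorial. The minimal model is one in the usual sense: it extracts no divisors, and it is $\Q$-factorial if $X$ is.

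The induction takes place on smooth varieties, among \emph{adjoint divisors}. Up to scaling, these are the divisors $K_X+B+M$, where $B$ is a boundary with simple normal crossings and $M$ is a non-negative combination of nef Cartier divisors. Precise definitions are in Section~\ref{sec:prelim}. Theorem~\ref{thm:A} follows quickly from the next statement, which is also contained in \cite{LT22}.

\begin{thmA}\label{thm:B}
Under the hypothesis of Theorem~\ref{thm:A}, every pseudoeffective adjoint divisor in dimension at most $n$ has a minimal model.
\end{thmA}

The main step is the following form of a theorem of Han and Li \cite{HL22}, which is quoted in \cite{LT22} and which we prove by a new method.

\begin{thmA}\label{thm:C}
Let $d\geq2$, and suppose that every pseudoeffective adjoint divisor in dimension $d-1$ has a minimal model. If an adjoint divisor $D$ in dimension $d$ has a weak Zariski decomposition, then every $D$-MMP with scaling of an ample divisor ends with a minimal model.
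\end{thmA}

Here is the idea. Let $\bP(D)$ be the largest nef b-divisor below $D$. The MMP with scaling of $A$ terminates if $\bP(D+\varepsilon A)$ is an affine function of $\varepsilon$ for small $\varepsilon>0$, and this condition is obvious when $D$ is nef. A weak Zariski decomposition joins $D$ to a nef divisor by a polygonal path of adjoint divisors. Along each edge we subtract a divisor $E$ supported on the reduced part of the boundary, and the derivative of $\bP$ in the direction $E$ depends only on the restrictions of $\bP$ to the components $S$ of $E$. These restrictions are determined by infinitely many adjunction inequalities, but by Dickson's lemma finitely many of them suffice (Proposition~\ref{pro:restriction}). By induction the restrictions are then piecewise affine. Hence the derivative is piecewise constant, and we integrate it along the path (Proposition~\ref{pro:edge}).

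Besides the standard theory of klt and plt pairs, including \cite{BCHM10}, we quote the ACC theorems of \cite{BZ16}, the generalised canonical bundle formula, and the comparison of the two notions of minimal model in \cite{HH20}. They are stated in \S\ref{sec:quoted}, and all of them are used in \cite{LT22} as well. The gain is that Section~\ref{sec:termination} replaces the machinery of \cite{HL22}. We need no dlt generalised pairs, no special termination by induction on strata, no difficulty function, and no scaling of non-ample divisors. Moreover, the two threshold arguments of \cite[Section 3]{LT22} become one, which uses neither numerical dimension nor Nakayama--Zariski decompositions.

\medskip

Several ideas below come from earlier work. Weak Zariski decompositions are due to Birkar \cite{Bir12}. The device of raising the boundary along an effective divisor, and truncating it at $1$, goes back to \cite[Section 5]{BCHM10} and \cite{Bir10}; it was combined with nef parts in \cite{BH14,HL22}. Lemmas~\ref{lem:trivial} and~\ref{lem:polytope} are versions of known results on Shokurov polytopes \cite{Bir11,SC11,HL22}. The principle that models which agree on $S$ agree near $S$ is taken from \cite[Section 4]{BCHM10}. Piecewise affine boundaries on $S$ occur in \cite{CL12} in the presence of a fixed ample divisor, and a reduction to finitely many toroidal valuations occurs in the study of volumes in \cite[Section 5]{HMX13}. Section~\ref{sec:main} streamlines the threshold argument of \cite{HM20,LT22}, which originates in \cite{DHP13,Gon15}.

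Unconditional existence theorems have recently been announced for projective pairs with rational coefficients \cite{OAI26} and for compact K\"ahler pairs \cite{HW26,HuL26}. They concern the absolute case and rest on substantial new input, such as a theorem on valuations for cyclic actions on klt germs, or abundance. We do not use them.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$. Varieties are normal, quasi-projective, and projective over a base $Z$. Positivity notions, numerical equivalence and MMPs are relative to $Z$ unless another base is named; they are unaffected by Stein factorisation. Divisors have real coefficients, and $0\in\N$. Our terminology follows \cite{KM98}.

\subsection{Positive parts}

A divisor is \emph{NQC} if it is a non-negative combination of nef Cartier divisors. Numerically trivial divisors are NQC, because numerical triviality is defined by rational linear equations.

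For an $\R$-Cartier divisor $G$ on a birational model of $X$, let $\ol G$ be the b-divisor formed by its pullbacks. A b-divisor is \emph{nef}, \emph{big} or \emph{NQC} if it equals $\ol G$ for some $G$ with that property. We write $\bQ_Y$ for the trace of a b-divisor $\bQ$ on a model $Y$, and $\bK$ for the canonical b-divisor. If $\bQ$ is nef and $G$ is $\R$-Cartier on $Y$, the Negativity lemma \cite[Lemma 3.39]{KM98} gives
\begin{equation}\label{eq:neg}
\bQ_Y\leq G\quad\Longrightarrow\quad\bQ\leq\ol G.
\end{equation}

\begin{dfn}
Let $D$ be an $\R$-Cartier divisor. A \emph{weak Zariski decomposition} of $D$ is an NQC b-divisor $\bQ\leq\ol D$. If there is a largest nef b-divisor $\bQ\leq\ol D$, we call it the \emph{positive part} of $D$ and denote it by $\bP(D)$.
\end{dfn}

Wherever it is defined, $\bP$ is homogeneous and superadditive, hence concave.

Let $X\dashrightarrow Y$ be a birational contraction with $Y$ $\Q$-factorial, and write $D_Y$ for the pushforward of $D$. By \eqref{eq:neg},
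\begin{equation}\label{eq:upper}
\text{every nef }\bQ\leq\ol D\text{ satisfies }\bQ\leq\ol{D_Y}.
\end{equation}
In particular, if $D_Y$ is nef and $\ol{D_Y}\leq\ol D$, then $\bP(D)=\ol{D_Y}$.

\subsection{Adjoint divisors}

Let $X$ be smooth. Fix a reduced simple normal crossings divisor $\Sigma=\sum S_j$ and finitely many nef Cartier divisors $M_k$ on $X$. We enlarge these data when convenient.

\begin{dfn}
An \emph{adjoint divisor} is a divisor
$$D=xK_X+B+M,\qquad B=\textstyle\sum b_jS_j,\qquad M=\sum\mu_kM_k,$$
with $0\leq b_j\leq x\leq1$ and $x,\mu_k\geq0$. The \emph{coordinates} $(x,b_j,\mu_k)$ are part of the data, so adjoint divisors form a rational polyhedron. The component $S_j$ is \emph{full} in $D$ if $b_j=x$.
\end{dfn}

The \emph{lift} of $D$ to a log resolution $p\colon W\to X$ of $(X,\Sigma)$ is the adjoint divisor
$$\wt D=xK_W+p_*^{-1}B+x\Exc(p)+p^*M.$$
The divisor $\wt D-p^*D$ is effective and exceptional. By \eqref{eq:neg}, the same nef b-divisors lie below $D$ and below $\wt D$.

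Consider the smallest rational affine subspace which contains the coordinates of $D$. In it, take a small rational simplex containing $D$ in its interior. Its vertices $D_i$ are adjoint divisors, and $D=\sum r_iD_i$ with $r_i>0$ and $\sum r_i=1$. We call this a \emph{rational approximation} of $D$. The $D_i$ may be taken arbitrarily close to $D$, and they satisfy every rational linear equation that $D$ satisfies. In particular, if $\Gamma$ is a curve on a $\Q$-factorial birational contraction $Y$ of $X$, contracted over $Z$, then $D_Y\cdot\Gamma=0$ implies $D_{i,Y}\cdot\Gamma=0$ for all $i$.

\subsection{Minimal models}

For a $\Q$-factorial variety $Y$, let $\cA(Y)$ be the set of divisors whose numerical class is a limit of classes $x(K_Y+\Delta)$ with $0<x\leq1$ and $(Y,\Delta)$ klt. This set is closed and convex. It contains the adjoint divisors when $Y$ is smooth: decrease the boundary slightly and make the nef part ample.

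An \emph{$F$-MMP} is a sequence of divisorial contractions and flips of $F$-negative extremal rays. By a \emph{minimal model of a divisor} $F$ we always mean the result $Y'$ of a finite $F$-MMP such that $F_{Y'}$ is nef.

\begin{lem}\label{lem:mmp}
Let $F\in\cA(Y)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $F$-negative extremal ray $R$ can be contracted, line bundles of degree zero on $R$ descend, and the flip exists if the contraction is small. If $\Gamma$ is a curve of minimal degree in $R$, then $F'\cdot\Gamma\geq-2\dim Y$ for all $F'\in\cA(Y)$.
\item If $Y\dashrightarrow Y'$ is a finite $F$-MMP, then $Y'$ is $\Q$-factorial and klt, and $F_{Y'}\in\cA(Y')$. The b-divisor $\ol F-\ol{F_{Y'}}$ is effective, with positive multiplicity along each contracted divisor.
\item One can run an $F$-MMP $Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ with scaling of any ample divisor $H$. If $F$ is not pseudoeffective, it ends with a Mori fibre space. Otherwise the numbers
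$$\lambda_i=\min\{t\geq0\mid F_{Y_i}+tH_{Y_i}\text{ is nef}\}$$
reach $0$ or tend to $0$, and $Y_i$ is a minimal model of $F+\varepsilon H$ for $\lambda_i\leq\varepsilon<\lambda_{i-1}$, where $\lambda_{-1}=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Negativity on finitely many rays is an open condition. Thus (i) and (ii) follow from the Negativity lemma and the corresponding statements for klt pairs; see \cite[Chapter 3]{KM98} and \cite[Corollary 1.4.1, Theorem 3.8.1]{BCHM10}.

For each $\eta>0$ we have $F+\eta H\equiv x(K_Y+\Delta)$ with $x>0$, $(Y,\Delta)$ klt and $\Delta$ big. The steps with $\lambda_i>\eta$ form an MMP with scaling for this pair. They exist and are finite in number by \cite[Corollary 1.4.2]{BCHM10}, which gives (iii).
\end{proof}

\subsection{Three quoted theorems}\label{sec:quoted}

The results of this subsection are used only in Section~\ref{sec:main}.

A \emph{g-pair} $(Y,B+\bM)$ consists of a divisor $B\geq0$ and a nef b-divisor $\bM$ such that $L=K_Y+B+\bM_Y$ is $\R$-Cartier. It is \emph{log canonical} if all multiplicities of $\ol L-\bK-\bM$ are at most $1$. It has \emph{coefficients in} $\Lambda$ if the coefficients of $B$ lie in $\Lambda$ and $\bM=\sum\mu_k\ol{M_k}$, with $\mu_k\in\Lambda$ and $M_k$ nef and Cartier on some model. For example, if $D=K_X+B+M$ is adjoint and $X\dashrightarrow Y$ is a $\Q$-factorial birational contraction with $\ol{D_Y}\leq\ol D$, then $(Y,B_Y+\ol M)$ is log canonical.

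\begin{thm}[{\cite[Theorems 1.5 and 1.6]{BZ16}}]\label{thm:acc}
Fix $d\in\N$ and a DCC set $\Lambda\subseteq\R_{\geq0}$. Consider g-pairs $(Y,B+\bM)$ of dimension at most $d$ with coefficients in $\Lambda$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The numbers $\sup\{t\mid(Y,tB+t\bM)\text{ is log canonical}\}$, for $Y$ $\Q$-factorial and klt, form an ACC set.
\item There is a finite set which contains the coefficients of $B$, and each $\mu_k$ with $M_k\not\equiv0$, whenever $Z$ is a point, the g-pair is log canonical and $K_Y+B+\bM_Y\equiv0$.
\end{enumerate}
\end{thm}

The following canonical bundle formula is due to Filipazzi; see \cite{Fil20} for the projective case.

\begin{thm}[{\cite[Theorem 1.2]{HLiu21}}]\label{thm:cbf}
Let $(Y,B+\bM)$ be a log canonical g-pair with rational coefficients. Let $f\colon Y\to T$ be a surjective morphism over $Z$ with connected fibres such that $K_Y+B+\bM_Y\sim_{\Q,T}0$. Then there is a log canonical g-pair $(T,B'+\bM')$ over $Z$, with rational coefficients, such that $K_Y+B+\bM_Y\sim_\Q f^*(K_T+B'+\bM'_T)$.
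\end{thm}

A \emph{Birkar--Shokurov model} of a log canonical pair $(X,\Delta)$ is a birational map to a $\Q$-factorial dlt pair $(Y,\Delta_Y)$ with the following properties: $\Delta_Y$ is the transform of $\Delta$ plus the reduced sum of the extracted divisors, $K_Y+\Delta_Y$ is nef, and the discrepancy of every contracted divisor strictly increases.

\begin{thm}[{\cite[Theorem 1.7]{HH20}}]\label{thm:hh}
If a log canonical pair $(X,\Delta)$ has a Birkar--Shokurov model, then some $(K_X+\Delta)$-MMP ends with a minimal model in the usual sense.
\end{thm}

\subsection{On polytopes of adjoint divisors}

\begin{lem}\label{lem:trivial}
Let $D$ be an adjoint divisor on $X$ with a minimal model $Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $0<\delta<1$ such that, for all $F\in\cA(Y)$ and $0<s\leq\delta$, every ray contracted in a $((1-s)D_Y+sF)$-MMP is $D$-trivial. This includes the ray of a final Mori fibre space.
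\item The b-divisor $\bP(D)=\ol{D_Y}$ is NQC.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=\dim X$. Take a rational approximation $D=\sum r_iD_i$ so close that $X\dashrightarrow Y$ is a $D_i$-MMP for all $i$. Then $D_{i,Y}\in\cA(Y)$. Fix a positive integer $k$ such that all $kD_{i,Y}$ are Cartier. The set of numbers $\sum r_in_i/k$, with integers $n_i\geq-2dk$, is finite below any bound. Let $\alpha$ be its least positive element, and choose $\delta$ with $0<2d\delta<(1-\delta)\alpha$.

Let $\Gamma$ be a curve of minimal degree in a $((1-s)D_Y+sF)$-negative extremal ray. By Lemma~\ref{lem:mmp}(i), the number $D_Y\cdot\Gamma$ lies in the above set, and
$$0\leq(1-s)D_Y\cdot\Gamma<-sF\cdot\Gamma\leq2ds.$$
Therefore
\begin{equation}\label{eq:trivial}
D_Y\cdot\Gamma=0,\qquad D_{i,Y}\cdot\Gamma=0\ \text{ for all }i,\qquad F\cdot\Gamma<0.
\end{equation}
Suppose that the ray gives a birational step $Y\dashrightarrow Y'$. Since the $kD_{i,Y}$ descend to the base of the contraction, $D_{Y'}$ is nef and the $kD_{i,Y'}$ are Cartier. The step is negative for $(1-u)D_{i,Y}+uF$ whenever $0<u\leq1$. By Lemma~\ref{lem:mmp}(ii) and closedness, $F_{Y'}$ and the $D_{i,Y'}$ lie in $\cA(Y')$. The argument thus repeats on $Y'$ with the same $\delta$, proving (i).

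For $F=D_{i,Y}$ the conditions \eqref{eq:trivial} are contradictory, so $(1-\delta)D_Y+\delta D_{i,Y}$ is nef. Hence every sufficiently close rational approximation of $D$ has nef pushforwards to $Y$, proving (ii).
\end{proof}

\begin{lem}\label{lem:polytope}
Let $\Pi$ be a polytope of adjoint divisors on $X$ whose pseudoeffective members have minimal models. Then these members form a finite union of polytopes, on each of which $\bP$ is affine.
\end{lem}

\begin{proof}
We use induction on $\dim\Pi$. By compactness it suffices to work near a pseudoeffective $D\in\Pi$. Let $Y$ be a minimal model of $D$. Shrinking $\Pi$ by a homothety with centre $D$, we may assume that $X\dashrightarrow Y$ is an $F$-MMP for every $F\in\Pi$. Shrinking again by the factor $\delta$ of Lemma~\ref{lem:trivial}, we may assume that every $F_Y$-MMP is $D$-trivial.

Let $F\in\Pi$ and $F_u=(1-u)D+uF$ with $0<u\leq1$. We claim that $F_u$ is pseudoeffective if and only if $F$ is, and that in this case
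\begin{equation}\label{eq:cone}
\bP(F_u)=(1-u)\bP(D)+u\bP(F).
\end{equation}
The lemma then follows by applying the induction hypothesis to the facets not containing $D$, and taking cones with vertex $D$.

Run an $F_Y$-MMP with scaling of an effective ample divisor $H$ on $Y$. Its models $Y_i$ satisfy $\ol{D_{Y_i}}=\bP(D)$. If $F$ is not pseudoeffective, neither is $F_Y$. We then reach a Mori fibre space whose ray is $F_u$-negative, so $F_u$ is not pseudoeffective.

If $F$ is pseudoeffective, let $V$ be a minimal model of $F$, and let $H'$ be the trace of $\ol H$ on $V$. The nef b-divisor $\ol{F_{Y_i}+\lambda_iH_{Y_i}}$ is at most $\ol F+\lambda_i\ol H$. By \eqref{eq:neg} on $V$, it is at most $\bP(F)+\lambda_i\ol{H'}$. As $H\geq0$, \eqref{eq:upper} yields
$$\bP(F_u)\leq(1-u)\ol{D_{Y_i}}+u\ol{F_{Y_i}}\leq(1-u)\bP(D)+u\bP(F)+u\lambda_i\ol{H'}.$$
Since $\lambda_i$ reaches or tends to $0$, we obtain one inequality in \eqref{eq:cone}. The other is concavity.
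\end{proof}

\section{On termination with scaling}\label{sec:termination}

This section contains the proof of Theorem~\ref{thm:C}. Throughout, $\dim X\geq2$.

Let $S$ be a component of $\Sigma$, and fix a rational function $h$ vanishing to order one along $S$. To restrict an $\R$-Cartier divisor $G$ to $S$, or to its strict transform on another model, we first subtract $(\mult_SG)\operatorname{div}h$. This defines a b-divisor $\ol G|_S$ on $S$. Restriction is linear and preserves nefness, and it preserves effectivity when $\mult_SG=0$. We take $K_S=(K_X+S)|_S$. If $S$ is full in $D$, then $D|_S$ is an adjoint divisor for $\Sigma_S=(\Sigma-S)|_S$.

Let $\cY$ be the set of birational contractions $X\dashrightarrow Y$ such that $Y$ is $\Q$-factorial, $S$ is not contracted, and $(Y,S_Y)$ is plt. In particular $S_Y$ is normal, and $X\in\cY$.

If $S$ is full in $D$, then every finite $D$-MMP which does not contract $S$ belongs to $\cY$. Indeed, for $x=0$ the MMP is empty. For $x>0$, decreasing the other boundary coefficients slightly and adding a small ample divisor shows that it is also an MMP for a plt pair $(X,S+\Delta)$.

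\begin{pro}\label{pro:restriction}
There are a log resolution $\wt S\to S$ and a piecewise linear map $D\mapsto D^S$, with finitely many pieces, from the adjoint divisors in which $S$ is full to the adjoint divisors on $\wt S$, with the following property. If $\bP(D)=\ol{D_Y}$ for some $Y\in\cY$, then $\bP(D^S)$ exists and
$$\bP(D^S)=\bP(D)|_S.$$
\end{pro}

\begin{proof}
Let $D=xK_X+B+M$ with $S$ full. Let $c$ be the vector consisting of the $\mu_k$ and of the $b_j$ with $S_j\neq S$. For a prime divisor $v$ over $S$ and a b-divisor $\bQ$ on $S$, put
$$a(v,\bQ)=x+\mult_v\big(x\bK+\ol{M|_S}-\bQ\big),\qquad a_Y(v)=a\big(v,\ol{D_Y}|_S\big).$$
Thus $\bQ\leq\ol{D_Y}|_S$ means that $a(v,\bQ)\geq a_Y(v)$ for all $v$. If $\bQ$ is nef, then by \eqref{eq:neg} it suffices to check this for the prime divisors $v$ on $S_Y$. We will reduce these conditions, for all $Y\in\cY$ at once, to finitely many.

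\medskip

\emph{Step 1.} Let $Y\in\cY$ and let $v$ be a prime divisor on $S_Y$. We show that there are a positive integer $m$ and a vector $e$ with entries in $\N$, both independent of $D$, such that
\begin{equation}\label{eq:adjunction}
a_Y(v)=\frac{x-\langle e,c\rangle}{m}.
\end{equation}
In particular, $a_Y(v)\leq x$.

By plt adjunction \cite[Proposition 16.6]{Kol92}, the coefficient of $v$ in the different of $(Y,S_Y)$ is $1-1/m$, where $m$ times any integral Weil divisor on $Y$ is Cartier at the generic point of $v$. Hence $(S_j)_Y|_{S_Y}$ has multiplicity in $\frac1m\N$ along $v$ when $S_j\neq S$. The same is true of $(\ol{M_{k,Y}}-\ol{M_k})|_S$. Indeed, $\ol{M_{k,Y}}-\ol{M_k}$ is effective by \eqref{eq:neg}, has multiplicity zero along $S$, and $m$ times it is Cartier on a common resolution over the generic point of $v$. Adding these contributions gives \eqref{eq:adjunction}.

\medskip

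\emph{Step 2.} Let $v$ be any prime divisor over $S$, with log discrepancy $\ell(v)\in\N$ with respect to $(S,\Sigma_S)$. For $S_j\neq S$ put $w_j(v)=\mult_v\ol{S_j|_S}\in\N$. Then
\begin{equation}\label{eq:smooth}
a_X(v)=x\,\ell(v)+\sum_{S_j\neq S}(x-b_j)\,w_j(v)\geq0.
\end{equation}
If $\ell(v)>0$, then $a_X(v)\geq x$. If $\ell(v)=0$, then the centre of $v$ is a stratum of $\Sigma_S$, and $v$ is the monomial valuation with weights $w(v)$ at that stratum; see \cite[Section 5]{JM12}. We then call $v$ \emph{monomial}.

Let $v,v'$ be monomial with the same centre and with $w(v)\leq w(v')$ componentwise. We claim that every nef $\bQ\leq\ol{D|_S}$ satisfies
\begin{equation}\label{eq:monotone}
0\leq a(v,\bQ)\leq a(v',\bQ).
\end{equation}
Write $\ol{D|_S}-\bQ=\ol G$, with $G\geq0$ on a resolution $\pi\colon V\to S$. Then $a(v,\bQ)=a_X(v)+\mult_v\ol G$, so by \eqref{eq:smooth} it suffices to show $\mult_v\ol G\leq\mult_{v'}\ol G$.

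The divisor $-G$ is $\pi$-nef. Since $S$ is smooth, $V$ carries an effective $\pi$-antiample divisor. By approximation we may therefore assume that $G$ is rational and $-G$ is $\pi$-ample. For $k$ sufficiently divisible, $\OO_V(-kG)=\mathfrak a\cdot\OO_V$ for an ideal $\mathfrak a\subseteq\OO_S$. The definition of a monomial valuation gives $v(\mathfrak a)\leq v'(\mathfrak a)$, which proves the claim.

\medskip

\emph{Step 3.} Consider all pairs $(Y,v)$, where $Y\in\cY$ and $v$ is a monomial prime divisor on $S_Y$. To each pair attach the centre of $v$ on $S$ and the vector $(w(v),m,e)$. There are finitely many possible centres, and by Dickson's lemma any subset of $\N^r$ has finitely many minimal elements. So there are finitely many pairs $(Y_i,v_i)$ such that, for every pair $(Y,v)$, some $v_i$ has the same centre as $v$ and
\begin{equation}\label{eq:dickson}
(w(v_i),m_i,e_i)\leq(w(v),m,e).
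\end{equation}
These pairs do not depend on $D$. We claim that for a nef b-divisor $\bQ$ on $S$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\bQ\leq\ol{D_Y}|_S$ for all $Y\in\cY$;
\item $\bQ\leq\ol{D|_S}$, and $a(v_i,\bQ)\geq a_{Y_i}(v_i)$ for all $i$.
\end{enumerate}
Clearly (a) implies (b). Assume (b), and let $v$ be a prime divisor on $S_Y$. If $v$ is not monomial, then $a(v,\bQ)\geq a_X(v)\geq x\geq a_Y(v)$. If $v$ is monomial, choose $i$ as in \eqref{eq:dickson}. Then \eqref{eq:monotone} and \eqref{eq:adjunction} give
$$a(v,\bQ)\geq a(v_i,\bQ)\geq\max\Big\{0,\frac{x-\langle e_i,c\rangle}{m_i}\Big\}\geq\frac{x-\langle e,c\rangle}{m}=a_Y(v).$$
This proves (a).

\medskip

\emph{Step 4.} Let $\wt S$ be a log resolution of $(S,\Sigma_S)$ on which all $v_i$ are divisors. Start from the lift of $D|_S$ to $\wt S$. For each $i$, lower the boundary coefficient of $v_i$ to $x-a_{Y_i}(v_i)$ if that number is smaller. Call the result $D^S$. Since $x-a_{Y_i}(v_i)$ is non-negative and linear in $D$, the divisor $D^S$ is adjoint and piecewise linear in $D$. By \eqref{eq:neg}, a nef b-divisor lies below $\ol{D^S}$ exactly when it satisfies (b), hence exactly when it satisfies (a).

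Now suppose that $\bP(D)=\ol{D_Y}$ with $Y\in\cY$. For every $Y'\in\cY$, the b-divisor $\ol{D_{Y'}}-\ol{D_Y}$ is effective by \eqref{eq:upper} and has multiplicity zero along $S$. So the nef b-divisor $\ol{D_Y}|_S$ satisfies (a), and it is evidently the largest one that does.
\end{proof}

\begin{pro}\label{pro:edge}
Suppose that pseudoeffective adjoint divisors in dimension $\dim X-1$ have minimal models. Let $D_0$ and $D_1$ be pseudoeffective adjoint divisors on $X$. Assume that $E=D_1-D_0$ is effective and supported on components of $\Sigma$ which are full in both $D_0$ and $D_1$. Then, for every ample divisor $A$, the function
$$\varepsilon\longmapsto\bP(D_1+\varepsilon A)-\bP(D_0+\varepsilon A)$$
is affine on some interval $(0,\varepsilon_0)$.
\end{pro}

\begin{proof}
For $z=(t,\varepsilon)\in[0,1]^2$ consider the adjoint divisor
$$D(z)=(1-t)D_0+tD_1+\varepsilon A=D_0+tE+\varepsilon A,$$
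where $\varepsilon A$ is added to the nef part. For $\varepsilon>0$ it has a minimal model by Lemma~\ref{lem:mmp}(iii), and we write $\bP(z)$ for its positive part.

Apply Proposition~\ref{pro:restriction} to each component $S$ of $E$, and Lemma~\ref{lem:polytope} to each affine piece of $z\mapsto D(z)^S$. We find finitely many lines which cut the open square into open convex \emph{cells} with the following property. For each cell $\Omega$ and each $S$, either $D(z)^S$ is pseudoeffective for no $z\in\Omega$, or
$$\bQ_S(z):=\bP\big(D(z)^S\big)$$
is defined and affine on all of $\Omega$. Fix a cell $\Omega$.

\medskip

\emph{Step 1.} We show that a component $S$ of $E$ is contracted either on all minimal models of all $D(z)$ with $z\in\Omega$, or on none of them.

By Lemma~\ref{lem:mmp}(ii), $S$ survives exactly when $\sigma(z)=\mult_S(\ol{D(z)}-\bP(z))$ vanishes. The function $\sigma$ is convex, hence continuous on $\Omega$, so it suffices to prove that its zero set in $\Omega$ is open. Note that $\sigma$ does not increase when an ample divisor is added to $D(z)$.

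Let $\sigma$ vanish at $z=(t,\varepsilon)\in\Omega$. It then vanishes at $z'=(t,\varepsilon+\eta)\in\Omega$ for small $\eta>0$. By Proposition~\ref{pro:restriction}, $\bQ_S$ is defined on $\Omega$ and
$$\bQ_S(z')=\bP(z')|_S\geq\bP(z)|_S+\eta\ol{A|_S}.$$
Thus $\bQ_S(z')$ is big. As $\bQ_S$ is affine with nef values on the open set $\Omega$, the b-divisor $\bQ_S(z)=\bP(z)|_S$ is big too.

Run a $D(t,0)$-MMP with scaling of $A$, and suppose that the step $Y_i\dashrightarrow Y_{i+1}$ contracts $S$. Since $\sigma(z)=0$, we have $\lambda_i\leq\varepsilon$. If $\lambda_i=\varepsilon$, then $\bP(z)=\ol{D(z)_{Y_i}}$, and $S_{Y_i}$ is covered by $D(z)_{Y_i}$-trivial curves, contradicting bigness. Hence $\lambda_i<\varepsilon$. Whether or not such a step occurs, we get $\sigma(t,\varepsilon')=0$ for some $0<\varepsilon'<\varepsilon$. For $z''$ near $z$ the divisor $D(z'')-D(t,\varepsilon')$ is ample, so $\sigma(z'')=0$.

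\medskip

\emph{Step 2.} Call $Y$ \emph{typical} if it is a minimal model of $D(z)$ for all $z$ in some non-empty open subset of $\Omega$. We show that $\ol{E_Y}$ is the same b-divisor $\mathbf E_\Omega$ for all typical $Y$.

Let $Y$ and $Y'$ be typical, and let $q\colon W\to Y$ and $q'\colon W\to Y'$ be a common log resolution. If a component $S$ of $E$ survives on $Y$, then it survives on $Y'$ by Step 1, and
\begin{equation}\label{eq:agree}
\ol{D(z)_Y}|_S=\bQ_S(z)=\ol{D(z)_{Y'}}|_S\quad\text{for all }z\in\Omega.
\end{equation}
Indeed, all three terms are affine in $z$, and each equality holds on an open set by Proposition~\ref{pro:restriction}.

Take $z$ in an open set on which $Y'$ is a minimal model, and put
$$G_z=q^*D(z)_Y-q'^*D(z)_{Y'}.$$
Then $G_z\geq0$ by \eqref{eq:upper}, and $-G_z$ is $q$-nef. So $\Supp G_z$ is a union of fibres of $q$ by \cite[Lemma 3.39(2)]{KM98}. For each surviving $S$ we have $\mult_SG_z=0$, and \eqref{eq:agree} shows that $\Supp G_z$ misses the strict transform of $S$. Therefore $\Supp G_z$ misses $q^{-1}(\Supp E_Y)$.

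Varying $t$, we see that $q^*E_Y-q'^*E_{Y'}$ has no component in common with $q^*E_Y$. Since $q'^*E_{Y'}\geq0$, this gives $q^*E_Y\leq q'^*E_{Y'}$. Equality follows by symmetry.

\medskip

\emph{Step 3.} Fix a prime divisor $v$ over $X$ and put $\varphi(z)=\mult_v\bP(z)$. By \eqref{eq:upper}, $\varphi$ is the minimum of the affine functions $\mult_v\ol{D(z)_Y}$, taken over all $\Q$-factorial birational contractions $Y$. Hence it is concave and upper semicontinuous. In particular, it is locally Lipschitz on $\Omega$ and continuous on each segment $[0,1]\times\{\varepsilon\}$ with $\varepsilon>0$.

There are only countably many finite MMPs starting from $X$, since each step is determined by the class of a curve. For each of them, the points $z$ for which it produces a minimal model of $D(z)$ form a convex set, whose boundary has measure zero. So almost every point of $\Omega$ is interior to such a set. By Step 2, $\partial\varphi/\partial t=\mult_v\mathbf E_\Omega$ almost everywhere on $\Omega$. Thus $\varphi$ has this slope on every horizontal segment in $\Omega$.

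Let $\varepsilon_0$ be the least positive height of a vertex of a cell. The length $l_\Omega(\varepsilon)$ of the horizontal slice of $\Omega$ at height $\varepsilon$ is affine on $(0,\varepsilon_0)$. Integrating from $t=0$ to $t=1$, for every $v$, we obtain on this interval
\[
\bP(1,\varepsilon)-\bP(0,\varepsilon)=\sum_\Omega l_\Omega(\varepsilon)\,\mathbf E_\Omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $x=0$, then $D$ is nef. So we may rescale and assume that $D=K_X+B+M$. Let $A$ be the scaling divisor. It suffices to prove that
\begin{equation}\label{eq:goal}
\varepsilon\longmapsto\bP(D+\varepsilon A)\text{ is affine on some interval }(0,\varepsilon_0).
\end{equation}
Indeed, if the MMP were infinite, we would have $0<\lambda_i<\lambda_{i-1}<\varepsilon_0$ for some $i$. The equality $\bP(D+\varepsilon A)=\ol{D_{Y_i}+\varepsilon A_{Y_i}}$ holds on $[\lambda_i,\lambda_{i-1})$, so by \eqref{eq:goal} it would hold on $(0,\varepsilon_0)$. Then $D_{Y_i}$ would be nef, contrary to $\lambda_i>0$.

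\medskip

\emph{Step 1.} Assume that $D=Q+N$ on $X$ itself, where $Q$ is NQC and $N\geq0$ is supported on $\Sigma$. For $0\leq u\leq1$ put
$$N_u=\min\{N,\ u(N+\Sigma-B)\},\qquad B_u=N_u-u(N-B),$$
the minimum being taken coefficientwise. Then $uB\leq B_u\leq u\Sigma$, and
$$D_u:=Q+N_u=uK_X+B_u+\big(uM+(1-u)Q\big).$$
This is a polygonal path of pseudoeffective adjoint divisors from $D_0=Q$ to $D_1=D$.

Subdivide $[0,1]$ at the points where one of the minima switches from one term to the other. On each resulting interval, the coefficient of a component $S$ in $N_u$ is either constant or equal to that in $u(N+\Sigma-B)$. In the second case it is non-decreasing and $S$ is full in $D_u$. So Proposition~\ref{pro:edge} applies to every edge of the path. Summing over the edges and using $\bP(Q+\varepsilon A)=\ol{Q+\varepsilon A}$, we obtain \eqref{eq:goal}.

\medskip

\emph{Step 2.} In general, take a log resolution $p\colon W\to X$ on which $\wt D=Q+N$, where $Q$ is NQC, $N\geq0$, and $N+p_*^{-1}\Sigma+\Exc(p)$ has simple normal crossings support. For $0\leq\varepsilon\leq1$, the lift of $D+\varepsilon A$ is $(Q+\varepsilon p^*A)+N$, so it has a minimal model by Step 1. Lifting does not change positive parts. Hence Lemma~\ref{lem:polytope}, applied to this segment of lifts, gives \eqref{eq:goal}.
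\end{proof}

\section{Proofs of Theorems A and B}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We argue by induction on $d=\dim X\leq n$, for all bases at once. For $d\leq1$ pseudoeffective divisors are nef. Let $d\geq2$. By Theorem~\ref{thm:C} it suffices to find a weak Zariski decomposition of each pseudoeffective adjoint divisor $D=K_X+B+M$.

Put $D_t=K_X+t(B+M)$, and let $\tau\in[0,1]$ be minimal with $D_\tau$ pseudoeffective. If $\bQ$ is a weak Zariski decomposition of $D_\tau$, then $\bQ+(1-\tau)\ol M$ is one of $D$. Replacing $D$ by $D_\tau$, we may assume that either $D=K_X$ or $\tau=1$.

\medskip

\emph{Step 1.} Suppose that $D=K_X$. Following \cite{Has18,LT22}, let $J$ be an abelian variety of dimension $n-d$. By hypothesis $X\times J$ has a minimal model. So on some resolution the pullback of $K_{X\times J}$ is the sum of a nef $\Q$-divisor and an effective one. Restricting to the strict transform of $X\times\{y\}$, for general $y\in J$, gives a weak Zariski decomposition of $K_X$.

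\medskip

\emph{Step 2.} From now on $\tau=1$. We find a birational contraction $X\dashrightarrow Y$ and a Mori fibre space $Y\to T$ whose ray is $K_Y$-negative and $D_Y$-trivial.

Take $t_i\nearrow1$, and run a $D_{t_i}$-MMP which ends with a Mori fibre space $Y_i\to T_i$. The g-pair $(Y_i,t_iB_{Y_i}+t_i\ol M)$ is log canonical. By Theorem~\ref{thm:acc}(i), so is $(Y_i,B_{Y_i}+\ol M)$ for $i\gg0$. As $D_{Y_i}$ is pseudoeffective, there is $s_i\in(t_i,1]$ with $(D_{s_i})_{Y_i}\equiv_{T_i}0$.

Since $s_i\leq1$ and $s_i\to1$, the products of the $s_i$ with the coordinates of $D$ form a DCC set. Apply Theorem~\ref{thm:acc}(ii) to a general fibre of $Y_i\to T_i$, on which $(B+M)_{Y_i}$ is not numerically trivial. It shows that the product of $s_i$ with some non-zero coordinate lies in a fixed finite set. So the $s_i$ take finitely many values, and $s_i=1$ for $i\gg0$. We take $Y=Y_i$ and $T=T_i$ for such an $i$.

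\medskip

\emph{Step 3.} The inequality $\ol{D_Y}\leq\ol D$ may fail. To repair this, let $W$ be a log resolution of $(X,\Sigma)$ with a morphism $q\colon W\to Y$, and let $F$ be the lift of $D$ to $W$. We show that $F$ has a minimal model over $T$.

The divisor $G=F-q^*D_Y$ is $q$-exceptional and pseudoeffective over $T$. We claim that $\mult_\Gamma G\geq0$ for every prime divisor $\Gamma$ dominating $T$; this is a form of an observation of Lazarsfeld, see \cite{KL09}. Let $H$ and $A$ be ample Cartier divisors on $Y$ and $W$, respectively. For $\eta>0$, the divisor $G+\eta q^*H$ is big over $T$. So $G+q^*L\geq0$ for some $L\sim_{\R,T}\eta H$, and pushing forward gives $L\geq0$. If $\Phi$ is a general fibre of $W\to T$ and $k=\dim\Phi$, then
$$-\mult_\Gamma G\leq\mult_\Gamma q^*L\leq q^*L\cdot A^{k-1}\cdot\Phi=\eta\,\big(q^*H\cdot A^{k-1}\cdot\Phi\big).$$
Letting $\eta\to0$ proves the claim.

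Since $T$ is quasi-projective, it follows that $G+C\geq0$ for the pullback $C$ of some Cartier divisor on $T$. Thus $q^*D_Y-C\leq F$. The left side is numerically trivial over $T$, so it gives a weak Zariski decomposition of $F$ over $T$. By Theorem~\ref{thm:C}, $F$ has a minimal model $Y'$ over $T$.

\medskip

\emph{Step 4.} For $s>0$ the divisor $(1-s)F+sK_W$ is not pseudoeffective over $T$, because its pushforward to $Y$ is numerically equivalent to $sK_Y$ over $T$. For small $s$, the map $W\dashrightarrow Y'$ is an MMP for this divisor. Continue it over $T$ until it reaches a Mori fibre space $f\colon V\to U$. By Lemma~\ref{lem:trivial}(i), applied with $K_{Y'}\in\cA(Y')$, we may assume that the new steps and $f$ are $F$-trivial.

We now return to the base $Z$. Let $F=\sum r_iF_i$ be a sufficiently close rational approximation. Every step of $W\dashrightarrow V$ is $F$-negative or $F$-trivial, hence $F_i$-negative or $F_i$-trivial, and $f$ is $F_i$-trivial. Thus $\ol{F_{i,V}}\leq\ol{F_i}$ and $F_{i,V}\sim_{\Q,U}0$, so Theorem~\ref{thm:cbf} applies to each $F_{i,V}$. Taking the convex combination, we get
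$$F_V\sim_\R f^*L_U,\qquad L_U=K_U+B'+\bM'_U,$$
where $(U,B'+\bM')$ is log canonical and $\bM'$ is NQC. The divisor $L_U$ is pseudoeffective because its pullback is.

On a sufficiently high log resolution $\pi\colon U'\to U$, the divisor
$$L'=K_{U'}+\pi_*^{-1}B'+\Exc(\pi)+\bM'_{U'}\geq\pi^*L_U$$
is adjoint and pseudoeffective. Since $\dim U<d$, it has a minimal model. The b-divisor $\bP(L')$ is NQC by Lemma~\ref{lem:trivial}(ii), and $\bP(L')\leq\ol{L_U}$ by \eqref{eq:neg}. Pulling it back to a model of $V$ and adding an $\R$-principal divisor, we obtain an NQC b-divisor $\bQ\leq\ol{F_V}\leq\ol F$. As $F$ is the lift of $D$, we have $\bQ\leq\ol D$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $p\colon W\to X$ be a log resolution of $(X,\Delta)$, and put $\Delta_W=p_*^{-1}\Delta+\Exc(p)$. Since $(X,\Delta)$ is log canonical, the adjoint divisor $K_W+\Delta_W$ is at least $p^*(K_X+\Delta)$, so it is pseudoeffective. By Theorem~\ref{thm:B}, some $(K_W+\Delta_W)$-MMP ends with a $\Q$-factorial dlt pair $(Y,\Delta_Y)$ such that $K_Y+\Delta_Y$ is nef.

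A prime divisor on $X$ has the same discrepancy for $(X,\Delta)$ and for $(W,\Delta_W)$, and this discrepancy strictly increases if the divisor is contracted. Hence $(Y,\Delta_Y)$ is a Birkar--Shokurov model of $(X,\Delta)$. Theorem~\ref{thm:hh} now gives a minimal model in the usual sense.
\end{proof}

\end{document}
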